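# The Free-Energy of Hot Gauge Theories: Variational Resummation to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational Borel resummation of the free-energy of hot gauge theories is solved exactly at every order, and its infinite-order limit is found. For $SU(3)$ at $3T_c$ the approximants are shown to converge to between $0.951$ and $0.953$ of the ideal gas value, for any higher coefficients obeying $|f_n|\le 2^n n!$. These approximants have been proposed as lower bounds on the total perturbative contribution. For fixed coefficients the bound is proved at weak coupling, together with the amount by which it falls short. At the physical coupling the inference fails: Borel-summable series with all six known coefficients have the same approximants but sum to the lattice value. A sharp condition for convergence to the true sum is then derived, together with valid bounds.

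## 1 Introduction

Lattice simulations [3] put the free-energy density of $SU(3)$ gauge theory at $T=3T_c$ about $20\%$ below that of free gluons. How much of this deficit is perturbative? Following Parwani [1], "perturbative" will mean all terms $g^n\ln^m g$, including those from the magnetic scale.

With $\lambda=(\alpha/\pi)^{1/2}$ and $\bar\mu=2\pi T$, the known terms are [4–7]

$$
\frac{F}{F_0}=1-\frac{15}{4}\lambda^2+30\lambda^3+(67.5\ln\lambda^2+237.2)\lambda^4-799.2\lambda^5+(q_c-1134.8\ln\lambda^2)\lambda^6+\dots \tag{1}
$$

The constant $q_c$ was computed only recently. Kajantie *et al.* [6] find $-3591\pm17\pm250$, and Chala *et al.* [7] agree within errors.

Parwani resummed the fifth-order series using a conformal map of the Borel plane, with the map parameter fixed variationally. His approximants $S_N$ rise with the order $N$ and reach $0.947$ at $3T_c$, against $0.80\pm0.04$ on the lattice. He argued, under stated assumptions, that they are lower bounds on the sum of the entire series. Non-perturbative terms would then have to supply at least $10\%$ of the free-energy. The method was developed in [2], where a rigorous study was left open.

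Later work has used Padé approximants [8] and physical reorganisations of the series [9], and the complete sixth-order result now agrees with the lattice down to a few times $T_c$ [6,7]. These finite-order results do not decide the claim of [1]. That claim concerns the infinite sum, and its approximants were already known to be insensitive to the sixth-order term.

This paper treats all orders, with the following results.

1. The scheme has a closed form at every $N$, and its limit $S_\infty$ and rate of convergence are explicit (Secs. 2 and 4).
2. For $SU(3)$ at $3T_c$, $0.951<S_\infty<0.953$ under a generous bound on the unknown coefficients (Sec. 4).
3. For fixed coefficients the lower bound holds at weak coupling. It is not saturated, and the shortfall exceeds every term of the form $e^{-q/\lambda}$ (Sec. 5).
4. At $3T_c$ the bound does not follow from the known coefficients, even when Borel summability is granted (Sec. 5).
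5. For Borel transforms bounded in a cut plane, the approximants converge to the true sum precisely when the map parameter is $o(N^2)$. The variational choice just violates this condition (Sec. 5). A version that needs no Borel summability is given in Sec. 6.

No new coefficient of (1) is computed, and the true sum of the Yang-Mills series is not determined here.

Some related work should be noted. Coupling-independent optimisation conditions are known for order-dependent mappings [11]. Convergence to a false limit has been seen in other variational expansions [12], and was suspected for one example in [2]. The $1/N^3$ law for the increments, derived below, was obtained heuristically in [1,2].

## 2 The Resummation Scheme

Write the truncated series and the Borel transform as

$$
\hat S_N=1+\sum_{n=1}^N f_n\lambda^n,\qquad B(z)=1+\sum_{n\ge1}b_nz^n,\qquad b_n=\frac{f_n}{n!},
$$

and assume the usual factorial bound $|b_n|\le AR^n$. As in [1], logarithms of the coupling are absorbed into the $f_n$. This does not affect statements at a given coupling. Statements about the $\lambda$-dependence refer to fixed $f_n$.

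The conformal map [10] is

$$
w=\frac{\sqrt{1+pz}-1}{\sqrt{1+pz}+1},\qquad z=\frac{xw}{(1-w)^2},\qquad x=\frac4p .
$$

Truncating $B$ at order $w^N$ gives the approximants of [1]:

$$
B_N=1+\sum_{n=1}^N b_nx^n\sum_{k=n}^N\binom{k+n-1}{2n-1}w^k,\qquad S_N(\lambda,p)=\int_0^\infty e^{-t}B_N(\lambda t)\,dt. \tag{2}
$$

The parameter is fixed by $\partial S_N/\partial p=0$.

This derivative can be taken in closed form. At fixed $z$ one has $x\partial_xw=-w(1-w)/(1+w)$. Put $C_k=\binom{k+n-1}{2n-1}$, so that $(k+1-n)C_{k+1}=(k+n)C_k$. The sum over $k$ then telescopes:

$$
(1+w)\,x\partial_x\Big[x^n\sum_{k=n}^NC_kw^k\Big]=x^n\sum_{k=n}^NC_k\big[(n-k)w^k+(n+k)w^{k+1}\big]=2n\binom{N+n}{2n}x^nw^{N+1}.
$$

Hence

$$
x\partial_xB_N=\frac{2w^{N+1}}{1+w}\sum_{n=1}^N n\binom{N+n}{2n}b_nx^n. \tag{3}
$$

The first factor is positive. *The variational condition is therefore a polynomial equation in which $\lambda$ does not appear,*

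$$
\sum_{n=1}^N n\binom{N+n}{2n}b_nx^n=0. \tag{4}
$$

Now set $M=N+\frac12$ and $v=2M/\sqrt p$. Writing $w=e^{-\theta}$ gives

$$
\sinh\frac\theta2=\frac{v}{2M\sqrt z},\qquad \frac{2w^{N+1}}{1+w}=\frac{e^{-M\theta}}{\cosh(\theta/2)}.
$$

Also $(2n)!\binom{N+n}{2n}=\prod_{j=1}^n[M^2-(j-\frac12)^2]$. Since $B_N\to1$ as $v\to0$, integrating (3) yields the exact representation

$$
S_N(\lambda,p)=1+\int_0^v h_N(y)\,W_N(y)\,dy, \tag{5}
$$

where

$$
h_N(v)=\sum_{n\ge1}\frac{b_nv^{2n-1}}{(2n-1)!}\prod_{j=1}^n\Big[1-\frac{(j-\frac12)^2}{M^2}\Big],
$$

$$
W_N(v)=\int_0^\infty e^{-t}E_M\Big(\frac v{\sqrt{\lambda t}}\Big)dt,\qquad E_M(s)=\frac{e^{-2M\,\mathrm{arsinh}(s/2M)}}{\sqrt{1+s^2/4M^2}}.
$$

The product in $h_N$ vanishes for $n>N$. The coefficients of the series enter only through $h_N$, and the coupling only through the positive weight $W_N$.

Let $v_N$ be the first positive zero of $h_N$. Denote the corresponding parameter by $p(N)$, and put $S_N=S_N(\lambda,p(N))$.

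The opposite end of the range of $p$ will also be needed. As $p\to0$ one has $w\to0$ and $xw\to z$, with $xw\le z$. Dominated convergence in (2) gives

$$
S_N(\lambda,0^+)=\hat S_N(\lambda). \tag{6}
$$

## 3 SU(3): Resummation up to Sixth Order

At $3T_c$ the two-loop coupling used in [1] is $\lambda=0.2131$. Equation (1) then gives

$$
f_1=0,\quad f_2=-3.75,\quad f_3=30,\quad f_4=28.5,\quad f_5=-799.2,\quad f_6=-82\pm251. \tag{7}
$$

I take these values of $\lambda$ and $f_1,\dots,f_5$ as exact input. After division by $x^2$, condition (4) reads:

| $N$ | polynomial | $p(N)$ | found in [1] |
|---|---|---|---|
| 3 | $-18.75+15x$ | 3.20 | 3.2 |
| 4 | $-56.25+105x+4.75x^2$ | 7.64 | 7.6 |
| 5 | $-131.25+420x+42.75x^2-33.3x^3$ | 13.10 | 13.1 |
| 6 | $-262.5+1260x+213.75x^2-366.3x^3+6b_6x^4$ | 19.6 | 19.5 (for $f_6=0$) |

The branch followed in [1] is thus the first zero of $h_N$. The values reported there are $S_5=0.9473$ and $S_6=0.9489$.

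The plain partial sums are

$$
\hat S_5=0.828,\qquad \hat S_6=0.820\pm0.024. \tag{8}
$$

By (6), $p(6)$ is not a global minimum, whichever sign $f_6$ takes within its errors. This matters because the argument of [1] takes $p(N)$ to be a global minimum whenever $f_N>0$.

## 4 Higher Order Corrections

Define

$$
h(v)=\sum_{n\ge1}\frac{b_nv^{2n-1}}{(2n-1)!},\qquad W(v)=\int_0^\infty e^{-t-v/\sqrt{\lambda t}}\,dt,\qquad \Phi(\lambda,v)=1+\int_0^vhW\,dy. \tag{9}
$$

The function $h$ is entire, of exponential type at most $\sqrt R$. The weight $W$ is an Abramowitz function, and $\Phi$ is a moment summation integral [13] cut off at $v$.

The product in $h_N$ equals $1-n(4n^2-1)/12M^2+O(n^6/M^4)$, uniformly in $n$. For $n\le N$ this follows from

$$
0\le\prod_j(1-\epsilon_j)-1+\sum_j\epsilon_j\le\frac12\Big(\sum_j\epsilon_j\Big)^2,\qquad 0\le\epsilon_j\le1 .
$$

For $n>N$ the product vanishes and $\sum_j\epsilon_j\ge1$, so the same inequality holds.

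Next, uniformly in $s\ge0$,

$$
E_M(s)=e^{-s}\Big[1+\frac{s^3-3s^2}{24M^2}\Big]+O(M^{-4}).
$$

For $s\le\sqrt M$ this is Taylor's formula. For larger $s$ both sides are smaller than any power of $1/M$, because $E_M$ is decreasing.

It follows that, uniformly for bounded $v$,

$$
h_N=h-\frac{v(v^2h)'''}{24M^2}+O(M^{-4}),\qquad W_N=W-\frac{v^2(vW)'''}{24M^2}+O(M^{-4}). \tag{10}
$$

In particular $S_N(\lambda,4M^2/v^2)\to\Phi(\lambda,v)$, uniformly for bounded $v$.

Suppose that $h<0$ on $(0,v_*)$ and that $v_*$ is a simple zero. The expansion of $h_N$ also holds for complex $v$, so Hurwitz's theorem gives $v_N=v_*+O(M^{-2})$. Replacing $v_N$ by $v_*$ in (5) therefore costs only $O(M^{-4})$.

With $U=vW$ and $V=v^2h$, the $M^{-2}$ term of the integrand in (5) is proportional to

$$
UV'''+U'''V=(UV''-U'V'+U''V)' .
$$

The bracket vanishes at the origin. Evaluating it at $v_*$ gives the large-order behaviour of the scheme:

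$$
p(N)=\frac{(2N+1)^2}{v_*^2}+O(1),\qquad S_N=S_\infty-\frac{C}{M^2}+O(M^{-4}), \tag{11}
$$

$$
S_\infty=\Phi(\lambda,v_*),\qquad C=\frac{v_*^2}{24}\Big[(3h'+vh'')W-vh'W'\Big]_{v_*}. \tag{12}
$$

*The approximants converge, and if $C>0$ they increase at large $N$, with $S_{N+1}-S_N\sim2C/N^3$.* The parameter $p(N)$ grows like $N^2$, and does not tend to a constant as was suggested in [2].

To evaluate (12), bounds on $W$ are needed. Put $\tau=3\rho=3(v^2/4\lambda)^{1/3}$ and $t=\rho\sigma^2$. The exponent in $W$ becomes $-\rho(\sigma^2+2/\sigma)$, and an integration by parts gives

$$
W=\rho^2e^{-3\rho}\int_0^\infty e^{-\rho\eta}\,(\sigma_+^2-\sigma_-^2)\,d\eta .
$$

Here $\sigma_\pm$ are the positive roots of $\sigma^3-(3+\eta)\sigma+2=0$. Call the third root $-r$, so that $r\ge2$. Then

$$
\eta=\frac{(r-2)(r+1)^2}{r},\qquad (\sigma_+^2-\sigma_-^2)^2=r^4-8r=\eta\Big(\frac{16}3+\kappa\eta\Big),\qquad \kappa=1+\frac{2r^2-4r-3}{3(r+1)^4}.
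$$

For $r\ge2$ one has $|\kappa-1|\le1/81$. Using $1+y/2-y^2/8\le\sqrt{1+y}\le1+y/2$ and integrating, one obtains for all $\tau>0$

$$
W=\frac23\sqrt{\pi\tau}\,e^{-\tau}\Big(1+\frac5{12\tau}+\epsilon\Big),\qquad -\frac{0.145}{\tau^2}\le\epsilon\le\frac{0.011}\tau. \tag{13}
$$

Now return to $SU(3)$ at $3T_c$, and allow *any* continuation of the fifth-order series with

$$
|f_n|\le2^n\,n!\qquad(n\ge6). \tag{14}
$$

All six known coefficients obey this bound. It permits $|f_6|\lambda^6$ to be as large as $4$, and $|f_7|\lambda^7$ as large as $12$.

Write $u=v^2$, $a_n=b_n/(2n-1)!$ and $h=v^3H(u)$. Then $H=H_0+\delta H$, where the known part is

$$
H_0=-0.3125+0.0416667\,u+2.35615\times10^{-4}u^2-1.83532\times10^{-5}u^3 .
$$

On $0\le u\le7.6$ the first term of $\delta H$ is at most $0.00535$ in magnitude. The bounds on later terms fall by a factor $2u/156<0.098$ or faster. Therefore

$$
|\delta H|<0.006,\qquad|\delta H'|<0.0033,\qquad u|\delta H''|<0.011 .
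$$

On the same interval $H_0'>0.0416$ and $uH_0''>-0.003$. Moreover $H_0(7.2)=-0.0071$ and $H_0(7.6)=0.0097$. So $H$ is increasing there and has a simple zero with $7.2<v_*^2<7.6$.

At this zero $3h'+vh''=4u^2(5H'+uH'')>0$. Since $h'>0$ and $W'<0$, it follows that $C>0$. Also, $S_\infty$ is the minimum of $\Phi$ over $u\le7.6$.

The integrals are incomplete gamma functions. If $X$ is the value of $\tau$ at the upper limit, then

$$
\int_0^vy^{2n-1}\,\tau^{-j}\,\frac23\sqrt{\pi\tau}\,e^{-\tau}\,dy=\sqrt{\pi X}\,e^{-X}u^nX^{-j}\,m\big(3n+\tfrac12-j\big), \tag{15}
$$

where $m(a)=\sum_{k\ge0}X^k/[a(a+1)\cdots(a+k)]$.

The zero of $H_0$ is at $u=7.3692$. Take $X=6.157$, that is $u=7.3686$, which changes the minimum by less than $10^{-8}$. Then $\sqrt{\pi X}e^{-X}=0.0093177$, and

| $n$ | $a_nu^n$ | $m(3n+\frac12)$ | $m(3n-\frac12)$ | $m(3n-\frac32)$ |
|---|---|---|---|---|
| 2 | $-16.968$ | 0.50053 | 0.74214 | 1.2376 |
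| 3 | $16.671$ | 0.22885 | 0.28342 | 0.3660 |
| 4 | $0.695$ | 0.14163 | 0.16278 | 0.1907 |
| 5 | $-0.399$ | 0.10114 | 0.11191 | 0.1251 |

Summing (15) against $a_n$ for $j=0,1,2$ gives $I_0=-0.04305$, $I_1=-0.01180$ and $I_2=-0.00364$. Since $H_0<0$ on the range of integration, (13) shows that the minimum for the known part lies between

$$
1+I_0+\tfrac5{12}I_1+0.011I_1\qquad\text{and}\qquad 1+I_0+\tfrac5{12}I_1-0.145I_2 ,
$$

that is, between $0.9519$ and $0.9526$.

For the unknown part, apply (13) and (15) at $u=7.6$. The $n=6$ term contributes at most $2.4\times10^{-4}$, and all terms together contribute less than $3\times10^{-4}$. Thus *for every continuation obeying (14), the $S_N$ increase at large $N$ and converge, with*

$$
0.951<S_\infty<0.953. \tag{16}
$$

As a check, the known terms give $C\approx0.13$. Equation (11) then predicts $S_5\approx0.948$ and $S_6\approx0.949$, close to the values in [1].

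The reason for this stability is visible in (9). Because $\int_0^\infty y^{2n-1}W\,dy=(2n-1)!\,n!\,\lambda^n$, the limit has the form

$$
S_\infty=1+\sum_nK_nf_n\lambda^n,\qquad 0<K_n<1 .
$$

From (15),

$$
K_2\approx0.51,\quad K_3\approx0.13,\quad K_4\approx0.017,\quad K_5\approx0.001,\quad K_6\approx5\times10^{-5}. \tag{17}
$$

Even at infinite order, the scheme keeps only half of the $g^2$ term and a thousandth of the $g^5$ term.

## 5 Lower Bound and Other Estimates

For $0<z<1/R$, termwise integration gives $B(z)=1+\int_0^\infty h(y)e^{-y/\sqrt z}dy$. Fix $0<q<1/R$ and define

$$
S^{(q)}=\frac1\lambda\int_0^qe^{-z/\lambda}B(z)\,dz .
$$

Call $S(\lambda)$ a *sum* of the series if $S=S^{(q)}+O(e^{-c/\lambda})$ for some $c>0$. This covers the Borel sum and its principal value, when they exist. It also allows any added terms of order $e^{-c/\lambda}$ or $e^{-c/\lambda^2}$.

Subtracting (9) gives

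$$
S^{(q)}-\Phi(\lambda,v)=\int_0^q\frac{dz}\lambda\, e^{-z/\lambda}\!\int_v^\infty\! h\,e^{-y/\sqrt z}dy-\int_q^\infty\frac{dz}\lambda\, e^{-z/\lambda}\!\int_0^v\!h\,e^{-y/\sqrt z}dy-e^{-q/\lambda}. \tag{18}
$$

At fixed $v>0$ the last two terms are $O(e^{-q/\lambda})$. Let $h^{(\ell)}(v)$, with $\ell\ge0$, be the first non-vanishing derivative of $h$ at $v$. By Watson's lemma, the inner integral in the first term equals

$$
h^{(\ell)}(v)\,z^{(\ell+1)/2}e^{-v/\sqrt z}\,[1+O(\sqrt z)]
$$

uniformly for $z\le q$. The outer integral has its saddle at $z=(v\lambda/2)^{2/3}$, so Laplace's method gives

$$
S-\Phi(\lambda,v)=h^{(\ell)}(v)\Big(\frac{v\lambda}2\Big)^{(\ell+1)/3}W(v)\,\big[1+O(\lambda^{1/3})\big]. \tag{19}
$$

At $v=v_*$ one has $\ell=1$, and (13) turns this into

$$
S-S_\infty=v_*h'(v_*)\sqrt{\frac{\pi\lambda}3}\;\exp\Big[-3\Big(\frac{v_*^2}{4\lambda}\Big)^{1/3}\Big]\big[1+O(\lambda^{1/3})\big]. \tag{20}
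$$

The right-hand side is positive. Furthermore $-W'/W\to\infty$ as $\lambda\to0$, so $C>0$ at weak coupling. Therefore, *for any series of the kind considered in (11), at each sufficiently small $\lambda$ and for all large $N$,*

$$
S_N<S_{N+1}<S_\infty<S. \tag{21}
$$

This proves the bound of [1] at weak coupling, without assuming Borel summability. It also shows that the bound is not saturated there, which answers a question raised in [2].

For the prototype $B=1/(1+z)$ of [2], one has $h=-\sin v$ and $v_*=\pi$. The shortfall is exactly

$$
S-S_\infty=\int_0^\infty e^{-t-\pi/\sqrt{\lambda t}}\,\frac{\lambda t}{1+\lambda t}\,dt>0 .
$$

The convergence to the exact sum reported for this example is thus only approximate.

At the physical coupling the situation is different. Continue the six known coefficients (7) by

$$
B(z)=1+\sum_{n=2}^6b_nz^n+\frac{\beta z^7}{1+z},\qquad 0<|\beta|\le2^7. \tag{22}
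$$

This series diverges factorially, is Borel summable, obeys (14) and has infinitely many positive coefficients. Its sum is $S=\hat S_6+\beta J$, where Jensen's inequality gives

$$
J=\int_0^\infty\frac{e^{-t}(\lambda t)^7}{1+\lambda t}\,dt\ge\frac{7!\,\lambda^7}{1+8\lambda}>0.037 .
$$

As $\beta$ varies, $S$ sweeps through the range from $0$ to $1$, while $S_\infty$ stays in the window (16). *The lattice value $0.80$ is reached with $|\beta|<0.6$*, for the central value of $f_6$.

This example also meets the assumption of [1] that a suitable choice of $p$ converges to $S$. At $p=1$, $B$ is a rational function of $w$ with poles only at $w=\pm1$. Its Taylor coefficients grow polynomially, and dominated convergence gives $S_N(\lambda,1)\to S$.

The step that fails is the identification of $p(N)$ with a global minimum. If global minima are used instead, they are at most $S_N(\lambda,1)\to0.80$, and the monotonicity in $N$ is lost. On either reading, the known coefficients do not imply the bound at $3T_c$.

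Valid bounds require information about $B$ away from the origin. Suppose that $B\not\equiv1$ is analytic in the plane cut along $(-\infty,-1/p_0]$, with $|B-1|\le A$ there, and let $S$ be its Borel sum. Convergence at fixed $p\ge p_0$ is standard [10]. What is needed here is an estimate uniform in $p$.

Schwarz's lemma gives $|B-1|\le A\min(1,p_0|z|)$. On the circle $w=e^{i\varphi}$,

$$
|z|=\frac1{p\sin^2(\varphi/2)}\le\frac{\pi^2}{p\varphi^2},\qquad|\varphi|\le\pi .
$$

The mean of $|B-1|$ over the circle is therefore at most $2A\sqrt{p_0/p}$. Cauchy's formula for the Taylor remainder bounds $|B-B_N|$ by this mean times $w^{N+1}/(1-w)$. Since $1/(1-w)\le1+\frac12\sqrt{pz}$ for $z>0$, one obtains for all $p\ge p_0$

$$
|S-S_N(\lambda,p)|\le\varepsilon_N(p)\equiv A\int_0^\infty e^{-t}\big(2+\sqrt{p_0\lambda t}\big)\,w(\lambda t)^{N+1}dt. \tag{23}
$$

Thus $S_N(\lambda,p)\pm\varepsilon_N(p)$ are upper and lower bounds at every coupling.

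It follows that *for a sequence $p_N\ge p_0$, the approximants $S_N(\lambda,p_N)$ converge to $S(\lambda)$ for all $\lambda>0$ if and only if $p_N/N^2\to0$.*

To see the sufficiency, note that

$$
w^{N+1}\le\exp\Big[-\frac{2(N+1)}{1+\sqrt{1+p_Nz}}\Big]\to0 ,
$$

so $\varepsilon_N(p_N)\to0$ by dominated convergence.

Conversely, if the condition fails, $2M/\sqrt{p_N}$ has a finite limit $v$ along a subsequence. By (10), that subsequence converges to $\Phi(\lambda,v)$. For $v>0$ this differs from $S$ at small $\lambda$, by (19). For $v=0$ it equals $1$, which again differs from $S$. By (11), the variational choice lies exactly on the boundary where convergence to $S$ is lost.

The same estimate gives the correct form of the variational bound. For $v\ge v_1$ the error is at most $\varepsilon_N(4M^2/v_1^2)$, which tends to zero as $N\to\infty$ and then $v_1\to\infty$. For $v\le v_1$ the convergence to $\Phi$ is uniform. Hence

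$$
\lim_{N\to\infty}\ \inf_{p\ge p_0}S_N(\lambda,p)=\inf_{v>0}\Phi(\lambda,v)\le\Phi(\lambda,\infty)=S. \tag{24}
$$

The infimum over all $v$ is a lower bound. The first minimum need not be.

## 6 Non-Perturbative Corrections

In [1] the gap between $S_5$ and the lattice data was fitted by a term proportional to $\lambda^{-1}e^{-q/\lambda}$, and attributed to non-perturbative physics.

Equation (20) shows that the scheme produces such a gap by itself. Its error vanishes faster than any power of $\lambda$, so no order-by-order comparison can detect it. Yet as $\lambda\to0$ it exceeds $e^{-q/\lambda}$ for every $q>0$, and it is present even when the series converges.

At $3T_c$ the gap between $S_\infty$ and the lattice value is about $0.15$. By (8) and (16), $0.13\pm0.02$ of this is $S_\infty-\hat S_6$. That part consists of the fractions $1-K_n$ of known perturbative terms that the scheme discards.

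To resolve a term $e^{-q/\lambda}$, the cutoff $v$ must grow as $\lambda$ decreases. Let

$$
D=\int_0^\infty|h(y)|\,e^{-y/\sqrt q}\,dy\le\sum_n|b_n|q^n .
$$

In both double integrals of (18) one has $(y-v)(q^{-1/2}-z^{-1/2})\le0$. Their combined magnitude is therefore at most $De^{v/\sqrt q}W(v)$.

Choose $v=2q^{3/2}/\lambda$, that is $p=M^2\lambda^2/q^3$. Then $\tau=3q/\lambda$, and (13) gives

$$
\lim_{N\to\infty}\Big|S_N\Big(\lambda,\frac{M^2\lambda^2}{q^3}\Big)-S^{(q)}\Big|\le e^{-q/\lambda}\Big[1+2D\sqrt{\frac{\pi q}{3\lambda}}\Big(1+\frac{0.15\lambda}q\Big)\Big]. \tag{25}
$$

This holds at every coupling and for every $q<1/R$, whether or not the series is Borel summable. With this choice of $p$, the error is of the exponential order that a Borel singularity at $z=q$ would produce in any case.

None of this excludes genuine non-perturbative effects near $T_c$, such as the $T^2$ term discussed by Borsanyi *et al.* [3]. Their size cannot, however, be inferred from the variational approximants.

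## 7 QCD, SU($N_c$) and QED

For pure $SU(N_c)$, the series through fifth order is independent of $N_c$ when written in terms of $(N_c\alpha/3\pi)^{1/2}$ [1,4]. The derivation of (16) used only those terms and (14). It therefore holds for every $N_c$ at the same value of this coupling.

With $N_f$ quarks, keeping only $f_2$ and $f_3$ in $h$ gives the estimate

$$
v_*^2\approx\frac{60|f_2|}{f_3}=7.5\,\frac{1+5N_f/12}{(1+N_f/6)^{3/2}} .
$$

This stays between $7.5$ and $9.4$ for $0\le N_f\le6$. The cutoff thus hardly depends on the theory, which suggests why the resummed curves in [1] were so alike. The construction (22) applies to each of these theories as well. The conjecture of [1], that perturbative effects lower the free-energy by at most $5\%$, does not follow from those curves.

For QED, (4) gives $p(3),p(4),p(5)=0.74,\ 1.77,\ 3.01$, in agreement with [1]. There the fall of the resummed curve at large coupling prompted a speculation about a phase transition. In (5), however, $h_N<0$ on $(0,v_N)$ and $W_N$ increases with $\lambda$. So $S_N$ decreases monotonically with $\lambda$ for every series that starts with a negative term and has a stationary point. The fall is a property of the method.

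## 8 Conclusion

The variational resummation of the free-energy has been carried to infinite order. It is a moment summation integral stopped at the first zero of the entire function $h$. For $SU(3)$ at $3T_c$ its value is $0.952\pm0.001$, for all continuations obeying (14).

For fixed coefficients, this limit is a strict lower bound at weak coupling, with the shortfall (20). At $3T_c$ the same limit is compatible with a perturbative sum equal to the lattice result. The apparent conflict between [1] and the complete sixth-order calculations [6,7] is thereby removed.

Equations (23)–(25) give forms of the scheme with controlled errors. Turning them into a numerical bound for Yang-Mills theory would require information about its Borel transform that is not yet available.
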